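\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp polynomial rates for McKean--Vlasov SDEs\\ without assumptions on the Fourier transform of the invariant density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the interaction function of a mean-field particle system in $\R^d$ from the positions of its $N$ particles at one late time. The confinement is an unknown polynomial with leading term $\alpha|x|^k/2$. The interaction potential is radial, has norm bounded away from zero and decays like $\exp(-p|x|^q)$, and its Fourier transform decays like $\exp(-b|\xi|^r)$. For all $q,r$ with $1/q+1/r>1$ we show that the minimax $L^2$ rate is $N^{-\theta+o(1)}$, where $\theta=0$ if $q<k$ or $r\le1$, and otherwise $\theta=p/(2p+\alpha)$ for $q=k$ and $\theta=1/2$ for $q>k$. The upper bound also covers the Gaussian class $q=r=k=2$, without radial symmetry. We need neither convexity nor weak interaction, and we assume nothing about the Fourier transform of the invariant density. Instead we prove that a non-zero interaction forces this transform to decay essentially no faster than exponentially.
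\end{abstract}

\section{Introduction}

Systems of diffusions with mean-field interaction go back to McKean \cite{McK}, and their probabilistic theory is by now classical \cite{Szn}. In applications the law of interaction is usually the unknown. Nonparametric methods for recovering it have been developed for observed trajectories \cite{BPZ,DMH,PZ}, for noisy measurements of the mean-field density \cite{CN,NPR}, and for steady patterns \cite{HMZ}. At the mean-field level the interaction acts through its convolution with the law of a particle, so one faces a deconvolution problem whose kernel is generated by the model itself. It is common to assume that the Fourier transform of this kernel, or of the initial law, does not vanish or is bounded from below \cite{ABPPZ,BPZ,CN,DMH,NPR}. In equilibrium the statistician can neither choose the kernel nor compute it explicitly, and such an assumption is very hard to check.

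We consider the system in $\R^d$
\begin{equation}\label{model}
dX^{i,N}_t=dB^i_t-\nabla V(X^{i,N}_t)\,dt-\frac1{2N}\sum_{j=1}^N\nabla W(X^{i,N}_t-X^{j,N}_t)\,dt,\qquad 1\le i\le N,
\end{equation}
driven by independent Brownian motions. The \emph{confinement potential} $V$ and the even \emph{interaction potential} $W$ are both unknown. We want to estimate the \emph{interaction function} $\nabla W$ from the single snapshot $X^{1,N}_T,\dots,X^{N,N}_T$, for large $N$ and $T$. The relevant kernel is an invariant density $\pi$ of the mean-field equation, that is, a solution of $\pi\propto\exp(-2V-W\star\pi)$.

The closest works are \cite{BPP} and \cite{ABPPZ}, both in dimension one and under convexity conditions. Belomestny, Pilipauskait\.e and Podolskij \cite{BPP} found that polynomial tails of the interaction lead to logarithmic rates. Amorino, Belomestny, Pilipauskait\.e, Podolskij and Zhou \cite{ABPPZ} then asked when polynomial rates are possible. For $V(x)=\alpha x^2/2$ and tails $\exp(-px^2)$ with $p>\alpha$, they obtain every exponent below $1/20$, provided that the quotient of Fourier transforms $\F(W')/\F(\pi)$ is square integrable along suitable lines. Their lower bound concerns non-smooth $V$. For smooth confinement it remained open whether polynomial rates hold without such a proviso, what the best exponent is, and which potentials admit them. (The nearly optimal snapshot rates of \cite{BM} concern a density-dependent drift, where no deconvolution arises.)

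We answer these questions when $V$ is a polynomial with leading term $\alpha|x|^k/2$. Suppose that $W$ is radial, with $|W(x)|\lesssim e^{-p|x|^q}$, $|\F(W)(\xi)|\lesssim e^{-b|\xi|^r}$ and $\|W\|_\infty\ge\kappa>0$. Such functions exist only if $1/q+1/r\ge1$. In the whole region $1/q+1/r>1$, for small $\kappa$, the minimax $L^2$ risk is
\[
\begin{cases}
N^{-o(1)}&\text{if } q<k\ \text{ or }\ r\le1,\\
N^{-p/(2p+\alpha)+o(1)}&\text{if } q=k\ \text{ and }\ r>1,\\
N^{-1/2+o(1)}&\text{if } q>k\ \text{ and }\ r>1;
\end{cases}
\]
see Theorems \ref{th:upper} and \ref{th:lower}. The upper bounds also hold on the boundary $1/q+1/r=1$. For the Gaussian class of \cite{ABPPZ} they replace the conditional exponent $1/20$ by the unconditional exponent $p/(2p+\alpha)>1/3$.

These rates differ from what linear theory suggests. In a harmonic trap $\pi$ is a bounded perturbation of a Gaussian, and Gaussian deconvolution has subpolynomial rates for $r<2$ \cite{BT}. Indeed, if $W=0$ is admitted, the exponent drops to zero in the whole region $1/q+1/r>1$. The improvement comes from the nonlinearity. For $r>1$ the function $W\star\pi$ is entire of finite order and is not a polynomial, so $\pi$ is entire of \emph{infinite} order. Its Fourier transform therefore cannot decay like a Gaussian. This qualitative remark is in the spirit of the theorems of Hadamard and Marcinkiewicz (see \cite{DGTT} for quantitative forms of the latter), and it gives information only along some sequence of frequencies. Our main analytic result, Theorem \ref{th:fourier}, shows that $|\F(\pi)(\xi)|$ reaches the level $\exp(-|\xi|\log^C|\xi|)$ in \emph{every} distant shell of width two. No control of the location of the zeros is required.

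The probabilistic part of the proof does not use propagation of chaos. It needs only a bound on a relative Fisher information. At any interaction strength this bound holds from time $N^2$ on, whether or not the system has mixed.

Section \ref{s:model} contains the assumptions and the results on the model. Section \ref{s:main} presents the estimator and the rates, which are proved in Section \ref{s:proofs}. Section \ref{s:fourier} establishes the lower bound on $\F(\pi)$, and Section \ref{s:tech} contains the remaining proofs.

\subsubsection*{Notation}
We write $\F(f)(\xi)=\int e^{\imath\xi\cdot x}f(x)\,dx$, and $s'=s/(s-1)$ for $s>1$. Positive constants $c,C$ may change from line to line. They depend only on $d$ and on the fixed parameters in the assumptions. The relation $f\asymp g$ means $cg\le f\le Cg$. An entire function and its restriction to $\R^d$ are denoted by the same symbol. For $d=1$, radial means even.

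\section{Model and assumptions}\label{s:model}

Fix an even integer $k\ge2$ and numbers $\alpha,M>0$.

\begin{assumption}\label{a:V}
$V$ belongs to the class $\cV$ of functions $\frac\alpha2|x|^k+V_0(x)$, where $V_0$ is a polynomial of degree less than $k$ with coefficients in $[-M,M]$.
\end{assumption}

For $p,q,b,r>0$ put
\[
\|f\|_*=\sup_{x\in\R^d}e^{p|x|^q}|f(x)|+\sup_{\xi\in\R^d}e^{b|\xi|^r}|\F(f)(\xi)|.
\]
Let $\cW$ be the set of continuous real radial functions with $\|W\|_*\le M$. If $(q,r)=(k,k')$, we enlarge $\cW$ by replacing ``radial'' with ``even''. For $\kappa\ge0$ let $\cW_\kappa=\{W\in\cW:\|W\|_\infty\ge\kappa\}$. By the uncertainty principle \cite{Mor}, $\cW=\{0\}$ if $1/q+1/r<1$, so we always take $1/q+1/r\ge1$. The upper bounds use the following condition.

\begin{assumption}\label{a:W}
$W\in\cW_\kappa$, where $\kappa>0$, $q\ge k$ and $r>1$.
\end{assumption}

Under this assumption $r'\ge q\ge k\ge2\ge r$. The system \eqref{model} is reversible with respect to the Gibbs measure
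\[
G_N(dx)\propto e^{-H_N(x)}dx,\qquad H_N(x)=2\sum_{i}V(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j).
\]
For a probability measure $P=\varrho\,G_N$, let $I(P)=\int|\nabla\varrho|^2\varrho^{-1}dG_N$ be its relative Fisher information. As in \cite{ABPPZ}, rates are expressed through an effective sample size $N_T$.

\begin{assumption}\label{a:T}
The law $P_T$ of the snapshot satisfies $P_T\le2P$ for some probability measure $P$ with $(1+I(P))/N\le M_0/N_T$. Here $M_0$ is a fixed constant.
\end{assumption}

\paragraph{Discussion}
\begin{itemize}
\item[(i)] The constant $M$ is arbitrary and $V$ may have several wells. The invariant density need not be unique or symmetric.
\item[(ii)] Case A1 of \cite{ABPPZ} corresponds to $d=1$, $k=2$. The tail condition and Assumption 4 of that paper place $W$, up to an additive constant, in a class $\cW$ with $q=r=2$. The potential $W=0$ is excluded there too. Another example is $W(x)=e^{-|x|^4}$, for which $q=4$ and $r=4/3$.
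\item[(iii)] Theorem \ref{th:lower} shows that polynomial rates are lost if any of the three inequalities in Assumption \ref{a:W} is dropped.
\end{itemize}

\subsection{Probabilistic Results}

We first give three situations in which Assumption \ref{a:T} holds.

\begin{lemma}\label{l:time}
Let $V\in\cV$ and $W\in\cW$. Assumption \ref{a:T} is satisfied in each of the following cases.
\begin{itemize}
\item[(i)] $P_T=G_N$ and $N_T=N$.
\item[(ii)] $\nabla^2V\ge C_V$ and $\nabla^2W\ge-C_W$ with $\lambda=C_V-C_W>0$; the initial positions are i.i.d.\ with finite entropy and finite $k$-th moment; $T\ge1$; and $N_T^{-1}=N^{-1}+e^{-2\lambda T}$.
\item[(iii)] The initial positions are i.i.d.\ with a density bounded by $Ce^{-2V}$, and $N_T^{-1}=N^{-1}+N/T$.
\end{itemize}
\end{lemma}

Case (ii) is the regime of \cite{ABPPZ}. Case (iii) puts no further restriction on $V$ and $W$. For a probability measure $\nu$ define the probability density
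\[
\Gamma(\nu)=Z_\nu^{-1}\exp(-2V-W\star\nu).
\]
The invariant densities are the fixed points of $\Gamma$. The next result says that the empirical measure $\Pi_{N,T}=N^{-1}\sum_i\delta_{X^{i,N}_T}$ is an approximate fixed point, with errors of the correct local size.

\begin{proposition}\label{p:local}
Let $V\in\cV$, $W\in\cW$, and let Assumption \ref{a:T} hold. Let $\varphi:\R^d\to[-1,1]$ be measurable and $v\ge N_T^{-1}+\int\varphi^2e^{-2V}$. Then $\Delta=\int\varphi\,d\Pi_{N,T}-\int\varphi\,\Gamma(\Pi_{N,T})$ satisfies
\[
\E\big[\min(\Delta^2/v,|\Delta|)\big]\le CN_T^{-1}.
\]
\end{proposition}

The proof adapts the conditional centering argument of Chatterjee \cite{Cha}. Fisher information as a measure of local stationarity is used in \cite{BCESZ,LMRRW}. That discrete Gibbs models can be learned from metastable samples was shown in \cite{JLMV}.

We turn to the analytic properties of $\Gamma(\nu)$.

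\begin{lemma}\label{l:bounds}
Let $V\in\cV$ and $\rho>1$. Let $W$ be entire and real on $\R^d$, with $|W(x+\imath y)|\le Ce^{C|y|^\rho}$. Put $u=W\star\nu$ and $\pi=\Gamma(\nu)$.
\begin{itemize}
\item[(i)] We have $\pi\asymp e^{-2V}$, $|u(x+\imath y)|\le Ce^{C|y|^\rho}$ and $|\F(\pi)(\xi)|\le C\exp(-c|\xi|\log^{1/\rho}(2+|\xi|))$.
\item[(ii)] Suppose also that $\rho\ge k$, $|W(x)|\le Ce^{-c|x|^k}$ and $\nu\le Ce^{-2V}$. Then $|u(x)|\le Ce^{-c|x|^k}$, and there is $c_0\in(0,1/4)$ such that
\begin{equation}\label{region}
|\pi(x+\imath y)|\le Ce^{-c|x|^k}\qquad\text{whenever }|y|\le c_0|x|^{k/\rho}.
\end{equation}
\item[(iii)] Under Assumption \ref{a:W}, all these hypotheses on $W$ hold with $\rho=r'$. Moreover, $\|u\|_\infty\ge c$ whenever $\nu\le Ce^{-2V}$.
\end{itemize}
\end{lemma}

Let $\cP$ be the set of all densities $\Gamma(\Gamma(\mu))$, where $V$ and $W$ satisfy Assumptions \ref{a:V} and \ref{a:W} and $\mu$ is any probability measure. It contains every invariant density.

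\begin{theorem}\label{th:fourier}
There are constants $R_0\ge3$ and $C$ such that, for all $\pi\in\cP$ and $R\ge R_0$,
\begin{equation}\label{shell}
\max_{R-1\le|\xi|\le R+1}|\F(\pi)(\xi)|\ge\exp(-R\log^CR).
\end{equation}
If $(q,r)=(k,k')$, the same bound holds for the maximum over any unit ball whose centre has norm $R$.
\end{theorem}

By Lemma \ref{l:bounds}(i), this is sharp up to the power of the logarithm. It fails for $W=0$, since then $|\F(\pi)(\xi)|\le C\exp(-c|\xi|^{k'})$.

\section{Statistical Framework and Main Results}\label{s:main}

\subsection{The Estimation Procedure}

Put $n=\log N_T$ and $\Lambda=n^{2k}$. The estimator is built in two steps.
\begin{enumerate}
\item Estimate the density by
\[
\pi_{N,T}=\max(K\star\Pi_{N,T},0),\qquad K(x)=e^{-\Lambda|x|^2/2}\,\F^{-1}(1_{\{|\xi|\le\Lambda\}})(x).
\]
\item Fit the fixed point equation by weighted least squares. Let $(Q_{N,T},W_{N,T})$ minimize
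\begin{equation}\label{contrast}
\int_{|x|\le n}\big(\log\pi_{N,T}+Q+w\star\Pi_{N,T}\big)^2\,\pi_{N,T}\,dx
\end{equation}
over all $w\in\cW$ and all polynomials $Q$ of degree at most $k$ with coefficients in $[-n,n]$. The integrand is set to zero where $\pi_{N,T}=0$.
\end{enumerate}
The contrast is a continuous convex quadratic function on a compact convex set, so a measurable minimizer exists. The procedure uses $k$, $N_T$ and the class $\cW$. It does not use $V$, $\alpha$ or $\kappa$, and it never divides by a Fourier transform.

\subsection{Main Results: Convergence Rates}

The error of the fit is parametric up to logarithms.

\begin{proposition}\label{p:fit}
Let Assumptions \ref{a:V}--\ref{a:T} hold and let $N_T$ be large. Put $f=W_{N,T}-W$ and $\pi=\Gamma(\Gamma(\Pi_{N,T}))\in\cP$. There is a random polynomial $Q$ of degree at most $k$ such that
\[
\E\big[\|(Q+f\star\pi)e^{-V}\|_2^2\big]\le n^CN_T^{-1}.
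\]
\end{proposition}

The next result is deterministic. It shows that the deconvolution costs only a factor $e^{o(n)}$. The use of analyticity to deal with the zeros of a convolution kernel is familiar from \cite{BG,Mei}.

\begin{proposition}\label{p:stab}
Let $q\ge k$, $r>1$ and $\kappa>0$. There is $C_1$ such that the following holds for all large $n$, with $D=n^{1/r}\log^{C_1}n$. For all $\pi\in\cP$ and $f\in\cW-\cW$,
\begin{equation}\label{deconv}
\|\F(f)\|_\infty\le e^{D}\|f\star\pi\|_1+e^{-n}.
\end{equation}
Moreover, for all $V\in\cV$, all polynomials $Q$ of degree at most $k$ and all $L\in[1,n]$,
\begin{equation}\label{stab}
\|\nabla f\|_2\le e^{2D}\Big(\|(Q+f\star\pi)e^{-V}\|_2\max_{|x|\le L+CD^{1/k}}e^{V(x)}+e^{-pL^q}+e^{-n}\Big).
\end{equation}
\end{proposition}

Together the two propositions give the upper bounds. Put $\gamma=\max(1/r,k/q)$, which is less than one if $q>k$ and $r>1$.

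\begin{theorem}\label{th:upper}
Let Assumptions \ref{a:V}--\ref{a:T} hold. As $N_T\to\infty$, uniformly in $V\in\cV$ and $W\in\cW_\kappa$,
\[
\Big(\E\big[\|\nabla W_{N,T}-\nabla W\|_2^2\big]\Big)^{1/2}\le
\begin{cases}
N_T^{-p/(2p+\alpha)+o(1)}&\text{if }q=k,\\[1ex]
N_T^{-1/2}\exp\big((\log N_T)^{\gamma+o(1)}\big)&\text{if }q>k.
\end{cases}
\]
\end{theorem}

\begin{remark}
The exponent for $q=k$ does not involve $b$, $r$ or $d$. It is determined by the scarcity of particles far from the origin. At distance $L$ the potential has size $e^{-pL^k}$, and about $Ne^{-\alpha L^k}$ particles are available to measure it. Signal and noise balance when $(2p+\alpha)L^k=\log N$.
\end{remark}

\subsection{Matching Lower Bounds}

The lower bounds are proved for the interacting system itself, observed in equilibrium. Define
\[
\cR_N(\kappa)=\inf_{\widehat g}\ \sup_{V\in\cV,\,W\in\cW_\kappa}\Big(\E_{G_N}\big[\|\widehat g-\nabla W\|_2^2\big]\Big)^{1/2},
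\]
where $\widehat g$ ranges over all estimators based on one sample from $G_N$.

\begin{theorem}\label{th:lower}
\begin{itemize}
\item[(i)] Let $1/q+1/r>1$. For all sufficiently small $\kappa>0$,
\[
\cR_N(\kappa)=
\begin{cases}
N^{-o(1)}&\text{if }q<k\text{ or }r\le1,\\
N^{-p/(2p+\alpha)+o(1)}&\text{if }q=k\text{ and }r>1,\\
N^{-1/2}\exp\big((\log N)^{\gamma+o(1)}\big)&\text{if }q>k\text{ and }r>1.
\end{cases}
\]
In all three cases $\cR_N(0)=N^{-o(1)}$.
\item[(ii)] Let $(q,r)=(k,k')$ and $\theta>p/(2p+\alpha)$. If $b$ and $\kappa$ are small enough, then $\cR_N(\kappa)\ge N^{-\theta}$ for large $N$.
\end{itemize}
All lower bounds remain valid when $V\in\cV$ is fixed and known.
\end{theorem}

\begin{remark}
By (ii), $p/(2p+\alpha)$ is the best exponent that is valid for all $b>0$ in the Gaussian class of \cite{ABPPZ}. We do not determine the exponent of that class for each fixed $b$. We also do not treat non-smooth confinement, adaptation to the class $\cW$, or non-radial potentials with $(q,r)\ne(k,k')$.
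\end{remark}

\section{Proof of the Main Results}\label{s:proofs}

We shall use the following comparison of norms, valid for all $q,r>0$. If $\|f\|_*\le2M$ and $n\ge2$, then
\begin{equation}\label{norms}
A\le n^C(A'+e^{-n})\qquad\text{for any }A,A'\in\{\|\F(f)\|_\infty,\ \|f\|_1,\ \|f\|_\infty,\ \|\nabla f\|_2\}.
\end{equation}
Indeed, $\|\F(f)\|_\infty\le\|f\|_1$. Truncation at $|x|=Cn^{1/q}$ gives $\|f\|_1\le n^C\|f\|_\infty+e^{-n}$ and $\|f\|_\infty\le n^C\|\nabla f\|_\infty+e^{-n}$. Truncation at $|\xi|=Cn^{1/r}$ gives $\|\nabla f\|_\infty\le n^C\|\nabla f\|_2+e^{-n}$ and $\|\nabla f\|_2\le n^C\|\F(f)\|_\infty+e^{-n}$.

\subsection{Proof of Proposition \ref{p:fit}}

Write $\Pi=\Pi_{N,T}$, $\pi_1=\Gamma(\Pi)$ and $\delta^2=N_T^{-1}=e^{-n}$. We first show that
\begin{equation}\label{hell}
\E[h^2]\le n^C\delta^2,\qquad h^2:=\int_{|x|\le n}\big(\sqrt{\pi_{N,T}}-\sqrt{\pi_1}\big)^2dx.
\end{equation}
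We have $\F(K)(\xi)=\mathbb P(|\xi+\sqrt\Lambda Z|\le\Lambda)$ for a standard normal vector $Z$. Thus $0\le\F(K)\le1$, and $1-\F(K)\le Ce^{-c\Lambda}$ on $|\xi|\le\Lambda/2$. By Lemma \ref{l:bounds}(i),
\[
\|K\star\pi_1-\pi_1\|_\infty\le Ce^{-c\Lambda}\le C\delta^2.
\]
Fix $|x|\le n$ and let $\varphi(y)=\Lambda^{-d}K(x-y)$, so that $\varphi(y)^2\le e^{-\Lambda|x-y|^2}$. If $|x-y|\le n^{1-k}$, then $|V(x)-V(y)|\le C$. Otherwise $\varphi(y)^2\le e^{-n^2}$. Hence Proposition \ref{p:local} applies with $v=C(e^{-2V(x)}+\delta^2)$. The error $E=|\pi_{N,T}(x)-\pi_1(x)|$ is at most $\Lambda^d|\Delta|+C\delta^2$, so
\[
\E[\min(E^2/v,E)]\le C\Lambda^{2d}\delta^2.
\]
Furthermore,
\[
\big(\sqrt{\pi_{N,T}(x)}-\sqrt{\pi_1(x)}\big)^2\le\min(E^2/\pi_1(x),E)\le C\min(E^2/v,E)+C\delta^2.
\]
For the last step, note that $\pi_1(x)\asymp v$ if $e^{-2V(x)}\ge\delta^2$. In the opposite case $v\le C\delta^2$, and we use $E\le v+\min(E^2/v,E)$. Integrating over $x$ proves \eqref{hell}.

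For large $n$ the pair $(Q_0,W)$ with $Q_0=2V+\log Z_\Pi$ is admissible in \eqref{contrast}. Its contrast is $\int_{|x|\le n}\pi_{N,T}\log^2(\pi_{N,T}/\pi_1)$. Apply $|t\log t|\le|t-1|(1+\log_+t)$ with $t=(\pi_{N,T}/\pi_1)^{1/2}$. Since $\log_+t\le Cn^k$ on $|x|\le n$, this contrast is at most $n^Ch^2$. Put $Q=Q_{N,T}-Q_0$ and $g=Q+f\star\Pi$. Minimality and the triangle inequality give $\int_{|x|\le n}g^2\pi_{N,T}\le n^Ch^2$. Now
\[
|g(x)|\le Cn(1+|x|)^k,\qquad ce^{-2V}\le\pi_1\le2\pi_{N,T}+2\big(\sqrt{\pi_{N,T}}-\sqrt{\pi_1}\big)^2.
\]
The region $|x|>n$ contributes at most $Ce^{-cn^k}$ to $\int g^2e^{-2V}$. Therefore $\|ge^{-V}\|_2^2\le n^C(h^2+\delta^2)$.

It remains to replace $\Pi$ by $\pi=\Gamma(\pi_1)$ in $g$. Let $\zeta=\int e^{-b|\xi|^r}|\F(\Pi-\pi_1)(\xi)|\,d\xi$. Apply Proposition \ref{p:local} to $\cos(\xi\cdot y)$ and $\sin(\xi\cdot y)$, with a constant $v\ge2$. This gives $\E[\zeta^2]\le C\delta^2$. By Fourier inversion,
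\[
\|f\star(\Pi-\pi_1)\|_\infty+\|W\star(\Pi-\pi_1)\|_\infty\le C\zeta.
\]
The bound on the second term implies $\|\pi_1-\pi\|_1=\|\Gamma(\Pi)-\Gamma(\pi_1)\|_1\le C\zeta$. Hence $\|f\star(\Pi-\pi)\|_\infty\le C\zeta$, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{p:stab}}

We use Theorem \ref{th:fourier} and Lemma \ref{l:minmod}, both proved in Section \ref{s:fourier}. Let $a=\|\F(f)\|_\infty=|\F(f)(\xi_0)|$. To prove \eqref{deconv} we may assume $a>e^{-n}$, and then $|\xi_0|\le Cn^{1/r}$. We can arrange that some $\xi_1\in\R^d$ satisfies
\[
|\xi_1-\xi_0|\le R_0,\qquad|\F(\pi)(\xi_1)|\ge e^{-S},\qquad S=n^{1/r}\log^Cn.
\]
If $|\xi_0|\le R_0$, take $\xi_1=0$. Otherwise apply Theorem \ref{th:fourier} with $R=|\xi_0|$. When $(q,r)\neq(k,k')$, the function $f$ is radial, so we may rotate $\xi_0$ onto the ray through $\xi_1$.

By \eqref{norms}, $\|f\|_\infty\le n^Ca$. For $|\eta|\le3R_0$, splitting the integral at $|x|=Cn^{1/q}$ gives
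\[
|\F(f)(\xi+\imath\eta)|\le\int\min\big(n^Ca,2Me^{-p|x|^q}\big)e^{3R_0|x|}dx\le ae^{Cn^{1/q}}\le ae^S,
\]
because $q\ge r$. Also $|\F(\pi)(\xi+\imath\eta)|\le C\le e^S$. Thus Lemma \ref{l:minmod} applies, with $t=1$, to both functions
\[
G_1(z)=a^{-1}\F(f)(\xi_0+z(\xi_1-\xi_0)),\qquad G_2(z)=\F(\pi)(\xi_0+z(\xi_1-\xi_0)).
\]
Adding the two conclusions, we find $z\in[-1,1]$ with $|G_1(z)G_2(z)|\ge e^{-CS}$. Hence $\|f\star\pi\|_1\ge ae^{-CS}$, which proves \eqref{deconv}.

For \eqref{stab}, choose $\ell=CD^{1/k}$ so that $\int_{|x|>\ell}\pi\le e^{-2D}$. Split $f$ into its restrictions to $|x|\le L$ and $|x|>L$. This gives
\[
\int_{|x|>L+\ell}|f\star\pi|\le e^{-2D}\|f\|_1+n^Ce^{-pL^q}=:\tau_1.
\]
On the ball $B=\{|x|\le L+\ell+1\}$, the Cauchy--Schwarz inequality gives
\[
\int_B|Q+f\star\pi|\le n^C\|(Q+f\star\pi)e^{-V}\|_2\max_Be^V=:\tau_2.
\]
So the integral of $|Q|$ over $\{L+\ell<|x|\le L+\ell+1\}$ is at most $\tau_1+\tau_2$. This set contains an open ball of radius $1/2$, and $Q$ has degree at most $k$. Therefore $\int_B|Q|\le n^C(\tau_1+\tau_2)$, and consequently $\|f\star\pi\|_1\le n^C(\tau_1+\tau_2)$. By \eqref{norms} and \eqref{deconv},
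\[
\|f\|_1+\|\nabla f\|_2\le n^Ce^D(\tau_1+\tau_2)+n^Ce^{-n}.
\]
For large $n$ the term $n^Ce^{-D}\|f\|_1$ on the right is absorbed by the left side. This proves \eqref{stab}. \qed

\subsection{Proof of Theorem \ref{th:upper}}

By Propositions \ref{p:fit} and \ref{p:stab}, for any $L\in[1,n]$ the risk is at most
\[
e^{3D}\Big(e^{-n/2}\max_{|x|\le L+CD^{1/k}}e^{V(x)}+e^{-pL^q}+e^{-n}\Big).
\]
Here $D=o(n)$, because $r>1$. If $q=k$, take $L^k=n/(2p+\alpha)$. The maximum of $V$ is then $\alpha L^k/2+o(n)$, and the first two terms both equal $\exp(-pn/(2p+\alpha)+o(n))$. If $q>k$, take $L^q=n/p$. The maximum of $V$ is then at most $C(n^{k/q}+D)=n^{\gamma+o(1)}$. \qed

\subsection{Proof of Theorem \ref{th:lower}}

The upper bounds follow from Theorem \ref{th:upper}, Lemma \ref{l:time}(i) and the boundedness of $\|\nabla W\|_2$ on $\cW$. For the lower bounds fix $V\in\cV$ and put $n=\log N$. We use two hypotheses, and compare their Gibbs measures through the classical expansion around a product measure \cite{BB}.

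\begin{lemma}\label{l:two}
Let $W_0$ be even, with $\|\F(W_0)\|_1$ sufficiently small. Then $(V,W_0)$ has an invariant density $\pi_0$. Let $f_N$ be even functions with
\[
\|\F(f_N)\|_1\to0,\qquad N\int(f_N\star\pi_0)^2\pi_0\to0.
\]
Then the total variation distance between the Gibbs measures of $(V,W_0)$ and $(V,W_0+f_N)$ tends to zero.
\end{lemma}

\begin{proof}
For small $\|W_0\|_\infty$ the map $\Gamma$ is a contraction in $L^1$, which gives $\pi_0$. Let $X_1,\dots,X_N$ be i.i.d.\ with density $\pi_0$ and empirical measure $\Pi$. Put
\[
J(g)=\frac N2\iint g(x-y)\,(\Pi-\pi_0)(dx)(\Pi-\pi_0)(dy),\qquad\Sigma=N\int f_N\star\pi_0\;d(\Pi-\pi_0).
\]
With respect to $\pi_0^{\otimes N}$, the two Gibbs measures have densities proportional to $e^{-J(W_0)}$ and $e^{-J(W_0)-J(f_N)-\Sigma}$. By Hoeffding's inequality there is an absolute constant $c_1>0$ such that $\E\exp(c_1N|\F(\Pi-\pi_0)(\xi)|^2)\le2$ for all $\xi$. Since $|J(g)|\le N\int|\F(g)||\F(\Pi-\pi_0)|^2$, Jensen's inequality yields
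\[
\E\exp\big(c_1|J(g)|/\|\F(g)\|_1\big)\le2.
\]
So $e^{-J(W_0)}$ is bounded in $L^2$ and has mean at least $1/2$, and $e^{-J(f_N)}\to1$ in $L^4$. The variable $\Sigma$ is a sum of independent, centred, uniformly bounded terms whose total variance tends to zero. Hence $\E e^{t\Sigma}\to1$ for every real $t$, and $e^{-\Sigma}\to1$ in $L^4$. By H\"older's inequality the difference of the two normalized densities tends to zero in $L^1$.
\end{proof}

\paragraph{The hypotheses.}
Suppose $1/q+1/r>1$, and choose $s>\max(q,1)$ with $s'>r$. There is an entire function $\phi$, radial and non-negative on $\R^d$, with $\phi(0)>0$ and
\begin{equation}\label{phi}
|\phi(x+\imath y)|\le C\exp(-c|x|^s+C|y|^s).
\end{equation}
Indeed, a non-zero entire function $g$ of one variable with this bound exists, because the Gelfand--Shilov space $S_{1/s}^{1/s'}$ is non-trivial \cite[Chapter IV, \S\S7--8]{GS}. After a real translation, $g(0)\ne0$. Let $\phi$ be the average of $\prod_jg(z_j)\overline{g(\bar z_j)}$ over the orthogonal group. A contour shift gives $|\F(\phi)(\xi)|\le Ce^{-c|\xi|^{s'}}$.

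Let $W_0$ be a positive multiple of $\phi$, so small that Lemma \ref{l:two} applies and $\|W_0\|_*\le M/2$. Let $\kappa\le\|W_0\|_\infty/2$. With $\sigma$ the uniform distribution on the unit sphere, define the real radial functions
\[
f_{L,m}(x)=\int\phi(x-L\vartheta)\,\sigma(d\vartheta)\int e^{\imath m\omega\cdot x}\,\sigma(d\omega),\qquad L,m\ge0,
\]
and put $E_{L,m}=\int(f_{L,m}\star\pi_0)^2\pi_0$. We have $|f_{L,m}(x)|\le Ce^{-c||x|-L|^s}$ and $|\F(f_{L,m})(\xi)|\le Ce^{-c||\xi|-m|^{s'}}$. Therefore, for every $\eta>0$,
\begin{equation}\label{cost}
\|f_{L,m}\|_*\le C_\eta\big(e^{(p+\eta)L^q}+e^{2bm^r}\big).
\end{equation}

Below, each of $L$ and $m$ either equals zero or tends to infinity while staying below $n^C$. In all these cases $\|f_{L,m}\|_\infty\ge n^{-C}$. This is clear for $L=0$. Otherwise the first factor is at least $cL^{1-d}$ on $L\le|x|\le L+c$. The second factor equals one if $m=0$. If $m\to\infty$, its modulus exceeds $c(mL)^{(1-d)/2}$ somewhere in this shell, by the asymptotics of Bessel functions.

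We take $f_N=\varepsilon f_{L,m}$ with $\varepsilon=\varepsilon_N\ge N^{-1/2}$, and we shall ensure that
\begin{equation}\label{admissible}
\varepsilon\|f_{L,m}\|_*\to0,\qquad N\varepsilon^2E_{L,m}\to0.
\end{equation}
Then $W_0$ and $W_0+f_N$ lie in $\cW_\kappa$ for large $N$. Lemma \ref{l:two}, the two-point bound \cite[Theorem 2.2]{Tsy} and \eqref{norms} give
\[
\cR_N(\kappa)\ge c\|\nabla f_N\|_2\ge n^{-C}\varepsilon.
\]
Two bounds on $E_{L,m}$ will be used repeatedly. Splitting the integral at $|x|=L/2$ gives
\begin{equation}\label{E1}
E_{L,0}\le C\exp(-c_2L^{\min(s,k)})
\end{equation}
for some $c_2>0$. Fourier inversion and Lemma \ref{l:bounds}(i), with $\rho=s$, give
\begin{equation}\label{E2}
E_{0,m}^{1/2}\le Ce^{-cm^{s'}}+C\int_{|\xi|>m/2}|\F(\pi_0)|\le C\exp(-cm\log^{1/s}m).
\end{equation}

\paragraph{The subpolynomial cases.}
If $q<k$, take $m=0$, $L^{\min(s,k)}=2n/c_2$ and $\varepsilon=e^{-3pL^q}$. If $r\le1$, take $L=0$, $m=n/\log^{1/(2s)}n$ and $\varepsilon=e^{-3bm^r}$. In both cases \eqref{admissible} follows from \eqref{cost}, \eqref{E1} and \eqref{E2}, and $\varepsilon=N^{-o(1)}$.

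If $\kappa=0$ and $q\ge k$, we use $W_0=0$ instead. Then $\pi_0\propto e^{-2V}$, and a contour shift gives $|\F(\pi_0)(\xi)|\le Ce^{-c|\xi|^{k'}}$. As $k'>s'$, the first inequality in \eqref{E2} gives $E_{0,m}\le Ce^{-cm^{s'}}$. Take $L=0$, $m^{s'}=Cn$ and $\varepsilon=e^{-3bm^r}$. Again \eqref{admissible} holds, and $\varepsilon=N^{-o(1)}$ because $r<s'$.

\paragraph{The case $q>k$, $r>1$.}
Both of the choices
\[
L=0,\quad m^r=\frac n{12b},\quad\varepsilon=N^{-1/2}e^m;\qquad\qquad m=0,\quad L^q=\frac n{12p},\quad\varepsilon=N^{-1/2}e^{c_2L^k/4}
\]
satisfy \eqref{admissible}. Hence $\cR_N(\kappa)\ge N^{-1/2}\exp(cn^\gamma)$.

\paragraph{The case $q=k$, $r>1$.}
Here the perturbation is both distant and oscillating. The oscillation prevents the convolution from carrying it towards the origin, where the particles are. Fix $\beta$ slightly larger than $1/(2p+\alpha)$, and then a small $\eta>0$. Fix $a$ with $1/s'<a<1/r$, and put
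\[
L^k=\beta n,\qquad m=n^a,\qquad\varepsilon=e^{-(p+2\eta)L^k},\qquad\ell=\eta L/2,\qquad Y=c_0\ell^{k/s}.
\]
Here $c_0$ is the constant in \eqref{region} for $\pi_0$, with $\rho=s$. The first condition in \eqref{admissible} follows from \eqref{cost}.

Let $|x|\le(1-\eta)L$. Up to factors of modulus one, $f_{L,m}\star\pi_0(x)$ is an average of the integrals
\[
\int\phi(x-L\vartheta-z)\,e^{-\imath m\omega\cdot z}\,\pi_0(z)\,dz.
\]
On each line parallel to $\omega$, move the contour from $z$ to $z-\imath Y\min(1,|z|/\ell)\,\omega$. Since $k/s\le1$, the deformation stays in the region \eqref{region} and has bounded slope. For $|z|\le\ell$ we have $|x-L\vartheta-z|\ge\ell$. For $|z|>\ell$ the exponential has modulus $e^{-mY}$. By \eqref{phi},
\begin{equation}\label{leak}
|f_{L,m}\star\pi_0(x)|\le Ce^{CY^s}\big(e^{-c\ell^s}+e^{-mY}\big).
\end{equation}
Now $Y^s=O(n)$, whereas $\ell^s/n\to\infty$ and $mY/n\to\infty$. So the right side is at most $1/N$ for large $N$. For $|x|>(1-\eta)L$ we use $|f_{L,m}\star\pi_0|\le C$ and $\pi_0\le Ce^{-2V}$. Altogether,
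\[
N\varepsilon^2E_{L,m}\le N^{-1}+\exp\big(n-(2p+\alpha(1-\eta)^k)\beta n+o(n)\big),
\]
which tends to zero if $\eta$ is small. Thus $\cR_N(\kappa)\ge N^{-(p+2\eta)\beta-o(1)}$. Letting $\eta\downarrow0$ and $\beta\downarrow1/(2p+\alpha)$ completes the proof of (i).

\paragraph{The case $(q,r)=(k,k')$.}
We repeat the last construction with $s=k$ and the same $L,\varepsilon,\ell$, choosing $(p+2\eta)\beta<\min(\theta,1/2)$. Let $W_0$ be a small multiple of $e^{-2p|x|^k}$, and let $\phi(x)=e^{-A|x|^k}$. Then $|\phi(x+\imath y)|\le\exp(-A|x|^k/2+C_kA|y|^k)$, with $C_k$ independent of $A$. Take $Y=c_3\ell$, where $c_3\le c_0$ and $C_kc_3^k\le1/4$. The right side of \eqref{leak} becomes
\[
Ce^{-A\ell^k/4}+Ce^{A\ell^k/4-mY}.
\]
This is at most $1/N$ if we first choose the constant $A$ large, and then $m=A'n^{1/r}$ with $A'$ large. For large $A$ we also have $\sup_xe^{p|x|^k}|f_{L,m}(x)|\le e^{(p+\eta)L^k}$. Finally, for $b$ small enough, $\|W_0\|_*\le M/2$ and
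\[
\sup_\xi e^{b|\xi|^r}|\F(f_{L,m})(\xi)|\le Ce^{2bm^r}\le Ce^{pL^k}.
\]
So \eqref{admissible} holds as before, which proves (ii). \qed

\section{On the Fourier transform of the invariant density}\label{s:fourier}

We prove Theorem \ref{th:fourier}. Write $\pi=e^{-U}$, so that $\nabla\pi+\pi\nabla U=0$. Multiplication by $\nabla U$ is almost local in frequency. If $\F(\pi)$ were negligible on a wide shell, the low-frequency part of $\pi$ would nearly solve this equation on its own. We show that no band-limited function can do so, and then reduce the width of the shell.

We use the two-constants theorem \cite[Section 4.3]{Ran} in the following form. Let $G$ be bounded and holomorphic in a bounded plane domain, with boundary values of modulus at most $m_1$ on a set $A$ and at most $m_2$ elsewhere. Then $|G(z)|\le m_1^\omega m_2^{1-\omega}$, where $\omega$ is the harmonic measure of $A$ seen from $z$.

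\subsection{Two lemmas on entire functions}

The first lemma is a standard minimum modulus estimate.

\begin{lemma}\label{l:minmod}
Let $t,S\ge1$. Let $G$ be holomorphic near the disc $|z|\le3t$, with $|G|\le e^S$ on this disc and $|G(z_0)|\ge e^{-S}$ for some $|z_0|\le t$. Then, with an absolute constant $C$,
\[
\frac12\int_{-1}^1\log|G(x)|\,dx\ge-CS\log(3t).
\]
\end{lemma}

\begin{proof}
By the Poisson--Jensen formula, $S-\log|G|=h+\sum_jg(\cdot,a_j)$. Here $h\ge0$ is harmonic, $g$ is the Green function of the disc, and the $a_j$ are the zeros of $G$. At $z_0$ the left side is at most $2S$. So it suffices to bound the mean of each summand over $[-1,1]$ by $C\log(3t)$ times its value at $z_0$. For $h$, and for the terms with $|a_j|>2t$, this follows from Harnack's inequality. If $|a_j|\le2t$, then $g(z_0,a_j)\ge c$. Also $g(x,a_j)\le\log(6t/|x-a_j|)$, whose mean is at most $1+\log(6t)$.
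\end{proof}

From now on fix $\pi\in\cP$ and put $\rho=r'$. Then $U=2V+u+\log Z$, with $u$ as in Lemma \ref{l:bounds}. Let $x_0$ maximize $|u|$ on $\R^d$. By that lemma, $|u(x_0)|\ge c$ and $|x_0|\le C$. Put $U_0(z)=U(x_0+ze_1)$ for $z\in\mathbb C$, where $e_1$ is the first basis vector.

\begin{lemma}\label{l:ode}
Let $R$ be large. Let $F$ be an entire function of one variable with $|F(z)|\le e^{R(1+|z|)}$ and $|F(0)|\ge\pi(x_0)/2$. Then
\[
\max_{[-1,1]}|F'+U_0'F|\ge\exp(-R\log^CR).
\]
\end{lemma}

\begin{proof}
Let $\mathsf M(t)=\max_{|z|\le t}|U_0(z)|$. By Lemma \ref{l:bounds}(i), $\mathsf M(t)\le e^{Ct^\rho}$ for $t\ge1$. For a lower bound, apply the two-constants theorem to $u(x_0+ze_1)$ in the disc $|z|<t$ slit along $[t/2,t]$. The harmonic measure $\omega\in(0,1)$ of the slit, seen from $0$, does not depend on $t$. For large $t$ we get
\[
c\le|u(x_0)|\le\big(Ce^{-ct^k}\big)^\omega\max_{|z|\le t}|u(x_0+ze_1)|^{1-\omega}.
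\]
Since $V$ is a polynomial, it follows that $\mathsf M(t)\ge e^t$ for $t\ge C$.

Put $S=R\log^{\rho+2}R$ and define $t$ by $\mathsf M(t)=S$. Then $1\le t\le2\log R$. Let $G=F'+U_0'F$, and suppose that $|G|\le e^{-2S}$ on the disc $|z|\le t$. On this disc $|(Fe^{U_0})'|=|Ge^{U_0}|\le e^{-S}$, while $|F(0)e^{U_0(0)}|\ge1/2$. Hence $|Fe^{U_0}|\ge1/4$, and so
\[
-\re U_0(z)\le\log|4F(z)|\le3Rt,\qquad|z|\le t.
\]
Write $U_0(z)=\sum_ja_jz^j$. Carath\'eodory's inequality for Taylor coefficients, and Cauchy's inequality on the circle of radius $2t$, give respectively
\[
|a_j|t^j\le2(3Rt+|a_0|)\le CRt,\qquad|a_j|t^j\le2^{-j}e^{Ct^\rho}.
\]
Use the first bound for $j\le C't^\rho$, with $C'$ large, and the second for all other $j$. We obtain
\[
S=\mathsf M(t)\le CRt^{\rho+1}\le CR\log^{\rho+1}R,
\]
which is false for large $R$. Therefore $|G(z_0)|\ge e^{-2S}$ for some $|z_0|\le t$. By Cauchy's estimates, $|G|\le e^{CRt+Ct^\rho}\le e^{2S}$ on $|z|\le3t$. Lemma \ref{l:minmod} now gives the claim.
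\end{proof}

\subsection{Proof of Theorem \ref{th:fourier}}

\paragraph{Step 1: wide shells.}
Fix $a\in(1/r,1)$ and put $w=R^a$. Decompose $\pi=F_1+F_2+F_3$ by restricting $\F(\pi)$ to the sets $|\xi|<R-w$, $||\xi|-R|\le w$ and $|\xi|>R+w$. Let $\mathsf m$ be the maximum of $|\F(\pi)|$ on the middle set. Define
\[
\mathcal Dg=e^{-|x|^2}(\partial_1g+g\,\partial_1U),\qquad\text{so that}\quad\mathcal D\pi=0.
\]
The two coefficients $e^{-|x|^2}$ and $e^{-|x|^2}\partial_1U$ are entire. Since $\rho\ge2$, their moduli at $x+\imath y$ are at most $C\exp(-|x|^2/2+C|y|^\rho)$. Shifting the contour by $y=c|\xi|^{r-2}\xi$ shows that their Fourier transforms are bounded by $Ce^{-c|\xi|^r}$. Hence
\[
|\F(\mathcal DF_j)(\xi)|\le C\int e^{-c|\xi-\xi'|^r}(1+|\xi'|)\,|\F(F_j)(\xi')|\,d\xi',\qquad j=1,2,3.
\]
On $|\xi|\ge R$ we use this bound for $j=1$. On $|\xi|<R$ we write $\mathcal DF_1=-\mathcal DF_2-\mathcal DF_3$ and use it for $j=2,3$. For $j=1$ and $j=3$ only pairs with $|\xi-\xi'|\ge w$ occur. Since $|\F(\pi)(\xi)|\le Ce^{-|\xi|}$, integration over $\xi$ gives
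\[
\|\mathcal DF_1\|_\infty\le\|\F(\mathcal DF_1)\|_1\le CR^{d+1}\mathsf m+Ce^{-cw^r}.
\]
On the other hand, $F(z)=F_1(x_0+ze_1)$ satisfies $|F(z)|\le Ce^{R|z|}$ and $|F(0)-\pi(x_0)|\le Ce^{-R/2}$, while $\pi(x_0)\ge c$. So Lemma \ref{l:ode} applies, and $\|\mathcal DF_1\|_\infty\ge c\exp(-R\log^CR)$. As $ar>1$, the term $e^{-cw^r}$ is negligible in comparison. Consequently there are a unit vector $\vartheta$ and a real $s_0$ with
\begin{equation}\label{wide}
|s_0-R|\le w,\qquad|\F(\pi)(s_0\vartheta)|\ge e^{-S},\qquad S:=R\log^CR.
\end{equation}

\paragraph{Step 2: thin shells.}
We show that frequencies of size $R$ come from a spatial region of polylogarithmic size. Put
\[
Y=(S/R)\log^2R,\qquad\ell=(Y/c_0)^{\rho/k}.
\]
Both are bounded by powers of $\log R$. The marginal $\pi_\vartheta(z)=\int_{\vartheta^\perp}\pi(z\vartheta+x')\,dx'$ is entire. By \eqref{region}, $|\pi_\vartheta(x+\imath y)|\le Ce^{-c|x|^k}$ for $|x|\ge\ell$ and $0\le y\le Y$. In
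\[
\F(\pi)(s\vartheta)=\int_\R e^{\imath sz}\pi_\vartheta(z)\,dz
\]
we lift the two half-lines $|x|\ge\ell$ to height $Y$. Let $G(s)$ be the integral over the bounded part of the new contour, namely the polygon through $-\ell+\imath Y$, $-\ell$, $\ell$, $\ell+\imath Y$. Then $G$ is entire, and
\[
|G(s)|\le Ce^{\ell|\im s|}\quad\text{for }\re s\ge0,\qquad|\F(\pi)(s\vartheta)-G(s)|\le Ce^{-RY/2}\quad\text{for real }s\ge R/2.
\]
Since $RY=S\log^2R$, \eqref{wide} gives $|G(s_0)|\ge e^{-2S}$. Since $w\ell=o(R)$, we have $|G|\le e^{2S}$ on $|s-R|\le3w$. Apply Lemma \ref{l:minmod} to $G(R+\cdot)$ with $t=w$. It yields $s\in[R-1,R+1]$ with $|G(s)|\ge e^{-CS\log R}$. The error $Ce^{-RY/2}$ is negligible in comparison, and \eqref{shell} follows.

\paragraph{Step 3: all directions.}
Let $(q,r)=(k,k')$. For $d=1$ it suffices to note that $|\F(\pi)|$ is even, so let $d\ge2$. Now $\rho=k$, and the region in \eqref{region} is a cone. Let $\xi\ne0$ and $|\eta|\le c_0|\xi|$. In the integral defining $\F(\pi)(\xi+\imath\eta)$, move each line parallel to $\xi$ to the contour $z=x+\imath c_0|x|\xi/|\xi|$. There
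\[
|e^{\imath(\xi+\imath\eta)\cdot z}|=e^{-\eta\cdot x-c_0|\xi||x|}\le1.
\]
Hence $|\F(\pi)(\xi+\imath\eta)|\le C$ whenever $|\eta|\le c_0|\xi|$.

Put $t=c_0R/10$. Suppose that $|\xi|=R$, and that $|\F(\pi)|\ge e^{-S'}$, with $S'\ge R$, at some real point within distance $t$ of $\xi$. Apply Lemma \ref{l:minmod} on the complex line through these two points, with origin at $\xi$. It gives a real point within distance one of $\xi$ at which $|\F(\pi)|\ge e^{-CS'\log R}$. Any two points of the sphere $|\xi|=R$ are joined by a chain of at most $C$ points of the sphere, with steps of length at most $t/2$. Starting from the point found in Step 2 and iterating along such a chain proves the second assertion. \qed

\begin{remark}
In \cite{ABPPZ}, a lower bound on $\F(\pi)$ is derived from Hadamard factorization under Assumption 3 of that paper, which requires the zeros of $\F(\pi)$ to have exponent of convergence below $2$. For $d=1$, $V(x)=\alpha x^2/2$ and $W$ as in our Assumption \ref{a:W}, this never happens. Otherwise $\F(\pi)(z)=e^{-az^2}g(z)$ with $g$ of order less than $2$. The bound $\F(\pi)(\imath y)\ge ce^{y^2/(4\alpha)}$ forces $\re a>0$. Then $\F(\pi)$ has Gaussian decay on $\R$, contradicting \eqref{shell}.
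\end{remark}

\section{Proofs of technical results}\label{s:tech}

\subsection{Proof of Lemma \ref{l:time}}

Case (i) is immediate. For the other cases, recall that the generator $\mathcal L=\frac12(\Delta-\nabla H_N\cdot\nabla)$ is self-adjoint and non-positive in $L^2(G_N)$. The density of $P_t$ with respect to $G_N$ is $\varrho_t=e^{t\mathcal L}\varrho_0$.

In case (ii), the relative entropy of $P_0$ with respect to $G_N$ is at most $CN$. The entropy dissipation identity gives $\int_0^1I(P_t)\,dt\le CN$. Moreover $\nabla^2H_N\ge2C_V-C_W\ge2\lambda$. The Bakry--\'Emery estimate \cite[Chapter 5]{BGL} then gives $I(P_T)\le e^{-2\lambda(T-t)}I(P_t)$ for $t\le T$. Averaging over $t\in[0,1]$ yields $I(P_T)\le CNe^{-2\lambda T}$, and we take $P=P_T$.

In case (iii), $0\le\varrho_t\le\|\varrho_0\|_\infty\le e^{CN}$. For measurable $\Phi$ with $|\Phi|\le1$, let $\psi(z)=\int\Phi\,e^{z\mathcal L}\varrho_0\,dG_N$. By the spectral theorem, $\psi$ is holomorphic and bounded by $e^{CN}$ in $\re z>0$. On the positive axis $|\psi|\le1$. Apply the two-constants theorem in the upper and lower halves of the disc $|z-T|<T$. Seen from a point with $|z-T|\le T/(2N)$, the semicircle has harmonic measure at most $C/N$. So $|\psi|\le C$ at such points, and Cauchy's estimate gives $|\psi'(T)|\le CN/T$. As $\Phi$ is arbitrary, $\int|\mathcal L\varrho_T|\,dG_N\le CN/T$. Take $P=(P_T+G_N)/2$. Then $P_T\le2P$, and
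\[
I(P)=\frac12\int\frac{|\nabla\varrho_T|^2}{1+\varrho_T}\,dG_N=-\int\mathcal L\varrho_T\,\log(1+\varrho_T)\,dG_N\le\frac{CN^2}T.
\]
This is the required bound. \qed

\subsection{Proof of Proposition \ref{p:local}}

As $P_T\le2P$, we may assume that the snapshot $(X_1,\dots,X_N)$ has law $P$. Put $\delta^2=N_T^{-1}$ and $\pi_1=\Gamma(\Pi_{N,T})$, and note that $1/N\le C\delta^2$. Let $g_i$ and $\tilde g_i$ be the conditional densities of the $i$-th coordinate given the others, under $G_N$ and $P$ respectively. Since $g_i\propto\exp(-2V-N^{-1}\sum_{j\ne i}W(\cdot-X_j))$, we have
\[
g_i\asymp e^{-2V},\qquad|g_i-\pi_1|\le Ce^{-2V}/N.
\]
Uniformly over $\cV$, the potential $V$ is the sum of a strongly convex function and a bounded one. By the Bakry--\'Emery criterion and the Holley--Stroock perturbation principle \cite{BGL}, $g_i$ satisfies a Poincar\'e inequality with constant $C$. Consequently
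\[
h_i^2:=\int\big(\sqrt{\tilde g_i}-\sqrt{g_i}\big)^2\le2\operatorname{Var}_{g_i}\Big(\sqrt{\tilde g_i/g_i}\Big)\le C\int\Big|\nabla\log\frac{\tilde g_i}{g_i}\Big|^2\tilde g_i.
\]
Taking expectations and summing gives $N^{-1}\sum_i\E[h_i^2]\le CI(P)/N\le C\delta^2$.

Define
\[
Y_i=\varphi(X_i)-\int\varphi g_i,\qquad\Delta_i=\frac1N\sum_{j\ne i}\varphi(X_j)-\int\varphi g_i,\qquad S_i=|\varphi(X_i)|+C\sqrt v.
\]
The variable $\Delta_i$ is a function of $(X_j)_{j\ne i}$. Since $\int|\varphi|e^{-2V}\le C\sqrt v$, we have
\[
\Big|\Delta-\frac1N\sum_iY_i\Big|\le\frac CN,\qquad|Y_i|\le S_i,\qquad|\Delta-\Delta_i|\le\frac{S_i}N.
\]
The inequality $\tilde g_i\le2g_i+2(\sqrt{\tilde g_i}-\sqrt{g_i})^2$ gives $N^{-1}\sum_i\E[S_i^2]\le Cv$. The identity $\tilde g_i-g_i=(\sqrt{\tilde g_i}-\sqrt{g_i})^2+2\sqrt{g_i}(\sqrt{\tilde g_i}-\sqrt{g_i})$ gives
\[
\big|\E[Y_i\mid X_j,\ j\ne i]\big|\le h_i^2+C\sqrt v\,h_i.
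\]
Let $\psi(t)=\max(-1,\min(1,t/v))$. The quantity to be bounded is $A=\E[\Delta\psi(\Delta)]$. In $\E[Y_i\psi(\Delta)]$, replace $\Delta$ by $\Delta_i$ and condition on $(X_j)_{j\ne i}$. As $\psi$ is $1/v$-Lipschitz, this gives
\[
A\le\frac CN+\frac1N\sum_i\E\Big[\frac{S_i^2}{Nv}+h_i^2+C\sqrt v\,h_i|\psi(\Delta_i)|\Big].
\]
Finally, $v\psi(t)^2\le t\psi(t)$ implies $\sqrt v\,|\psi(\Delta_i)|\le\sqrt{\Delta\psi(\Delta)}+S_i/(N\sqrt v)$. By the Cauchy--Schwarz inequality, $A\le C\delta^2+C\delta\sqrt A$. Hence $A\le C\delta^2$. \qed

\subsection{Proof of Lemma \ref{l:bounds}}

Expanding the polynomial $V$ and using Young's inequality, we have
\begin{equation}\label{reV}
\re V(x+\imath y)\ge c|x|^k-C|y|^k-C.
\end{equation}

(i) The bound on $u$ is inherited from $W$, and it implies $\pi\asymp e^{-2V}$. For large $|\xi|$, shift the contour in $\F(\pi)(\xi)$ by $y=c(\log|\xi|)^{1/\rho}\xi/|\xi|$. Choose $c$ so small that $|u(x+\imath y)|\le C|\xi|^{1/2}$. By \eqref{reV},
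\[
|\F(\pi)(\xi)|\le C\exp\big(-|\xi||y|+C|\xi|^{1/2}+C|y|^k\big),
\]
which gives the claim.

(ii) The decay of $u$ follows by splitting $\int W(x-z)\,\nu(dz)$ at $|z|=|x|/2$. In \eqref{region} we may assume $|x|\ge1$, and then $|y|\le c_0|x|\le|x|/4$. Consider $z\mapsto u(x+zy)$ on the upper half of the disc $|z|\le2$. Its modulus is at most $Ce^{-c|x|^k}$ on the diameter and at most $C\exp(Cc_0^\rho|x|^k)$ on the arc. For small $c_0$, the two-constants theorem at $z=\imath$ gives $|u(x+\imath y)|\le C$. Together with \eqref{reV}, this proves \eqref{region}.

(iii) Fourier inversion gives $|W(x+\imath y)|\le M\int e^{|y||\xi|-b|\xi|^r}d\xi\le Ce^{C|y|^{r'}}$, and $r'\ge q\ge k$. The set $\cW_\kappa$ is compact in the uniform norm, by the Arzel\`a--Ascoli theorem and the uniform decay. The measures $\nu\le Ce^{-2V}$, $V\in\cV$, form a tight family. If the last assertion failed, a limit along a subsequence would give $W\in\cW_\kappa$ and a probability measure $\nu$ with $W\star\nu=0$. Then $\F(W)$ would vanish near the origin. Since $\F(W)$ is entire, $W=0$, contradicting $\kappa>0$. \qed

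\end{document}
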